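\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Lyubeznik numbers of simplicial posets]{Lyubeznik numbers of simplicial posets via the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\EE}{{}^*\!E}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\Lf}{\mathcal{L}}
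\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ch}{\check{C}}
\newcommand{\too}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\chara}{\operatorname{char}}

\begin{document}

\begin{abstract}
Let $A_P=S/I_P$ be the face ring of a simplicial poset $P$. Shibata and Yanagawa proved that the local cohomology modules $H^k_{I_P}(\omega_S)$ are straight, expressed the Lyubeznik numbers of $A_P$ by iterated Ext modules, and deduced that these numbers are topological invariants. We give short proofs of the three theorems, over any field. The main point is that, in non-negative multidegrees, $H^k_{I_P}(\omega_S)$ arises from $\Ext^k_S(A_P,\omega_S)$ by freely adjoining the divided-power derivatives in the variables of rank at least two. This follows from the Mayer--Vietoris sequence and the five lemma.
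\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a polynomial ring in $p$ variables over a field $K$, let $\fm$ be the ideal of the variables, and let $I\subset\fm$ be an ideal. Lyubeznik \cite{L93} showed that the numbers
$$\lambda_{i,j}(S/I):=\dim_K\Ext^i_S(S/\fm,H_I^{p-j}(S)),$$
now called {\it Lyubeznik numbers}, are finite invariants of the local ring $(S/I)_\fm$. For a Stanley--Reisner ideal $I$, Musta\c{t}\u{a} \cite{Mu} and Terai \cite{T} described $H^k_I(S)$, and Yanagawa \cite{Y01} computed $\lambda_{i,j}(S/I)$ by iterated Ext modules. \`Alvarez Montaner and Yanagawa \cite{AY} then proved that these numbers are topological invariants. Recently Shibata and Yanagawa \cite{SY1,SY2} extended these results to simplicial posets. The purpose of this paper is to give simpler proofs of their main theorems.

A finite poset $P$ with least element $\hat0$ is {\it simplicial} if every interval $[\hat0,x]$ is boolean. It is then the face poset of a regular cell complex $\Gamma(P)$ whose closed cells are simplices. We assume that $P^*:=P\setminus\{\hat0\}$ is non-empty, and put $S:=K[t_x\mid x\in P^*]$, $p:=\#P^*$ and $t_{\hat0}:=1$. Stanley's {\it face ring} \cite{St} is $A_P:=S/I_P$, where $I_P$ is generated by the elements
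$$t_xt_y-t_{x\wedge y}\sum_z t_z\qquad(x,y\in P^*).$$
Here $z$ runs over the minimal upper bounds of $x$ and $y$, and the second term is omitted if there are none.

Write $y_1,\dots,y_n$ for the atoms of $P$, and put $t_i:=t_{y_i}$ and $F(x):=\{i\mid y_i\le x\}$. The rule $\deg t_x=\sum_{i\in F(x)}\be_i$ makes $S$ and $A_P$ into $\ZZ^n$-graded rings, and $\omega_S:=S(-\sum_x\deg t_x)$ is the graded canonical module of $S$. For a graded module $M$, put
$$M_{\ge\bz}:=\bigoplus_{\ba\in\NN^n}M_\ba\qquad\text{and}\qquad\Nf(M):=(0:_MI_P)_{\ge\bz}.$$
The following are the three main theorems of \cite{SY2}. The first one involves {\it straight} modules, which are kernels of certain special maps between graded injective modules (Definition~\ref{straight}).

\medskip
\noindent{\bf Theorem~\ref{thm straight}.}
{\it For every $k$, the module $H^k_{I_P}(\omega_S)$ is straight, and
$$\Nf(H^k_{I_P}(\omega_S))\cong\Ext^k_S(A_P,\omega_S).$$}

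\noindent{\bf Theorem~\ref{thm formula}.}
{\it For all $i$ and $j$,
$$\lambda_{i,j}(A_P)=\dim_K[\Ext_S^{p-i}(\Ext_S^{p-j}(A_P,\omega_S),\omega_S)]_\bz.$$}

\noindent{\bf Theorem~\ref{thm top}.}
{\it The topological space $|\Gamma(P)|$ and $\chara(K)$ determine all the numbers $\lambda_{i,j}(A_P)$.}
\medskip

The original proof has three stages. First, ``clean'' maps between injective modules are constructed explicitly, and bases are found in which the differentials of the $I_P$-torsion part of the dualizing complex of $S$ are clean \cite[\S\S3--4]{SY1}. Next, straight modules are shown to form a category equivalent to that of squarefree $A_P$-modules \cite[\S4]{SY2}. Finally, kernels, images and cokernels in this category are shown to be the usual ones, which takes a long induction on leading monomials \cite[\S5]{SY2}.

We need none of these stages, and we do not reprove them. Let $D'$ be the ring of $K[t_1,\dots,t_n]$-linear differential operators on $S$. We show that the natural map
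\begin{equation}\label{key}
D'\otimes_S\Ext^k_S(A_P,\omega_S)\too H^k_{I_P}(\omega_S)
\end{equation}
is bijective in degrees $\ge\bz$. For a single simplex, this amounts to differentiating $1/u$. Since $D'$ is free over $S$, both sides have Mayer--Vietoris sequences, and the five lemma gives the general case. Theorems~\ref{thm straight} and~\ref{thm formula} follow quickly and independently of each other. For Theorem~\ref{thm top} we work on the open cone over $|\Gamma(P)|$, so that no values of $i$ and $j$ need separate treatment.

We have not seen the statement about \eqref{key} in the literature, but the tools are known. The use of differential operators goes back to Lyubeznik \cite{L93,L00}. For arrangements of linear subspaces, \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ} used a Mayer--Vietoris argument with $D$-modules to filter local cohomology, and Proposition~\ref{MV}~(3) adapts their idea. That $D$-module structures control degree shifts is known from Ma and Zhang \cite{MZ}. From \cite{SY1,SY2} we take the definitions and a change of variables, but we rely on none of their results.

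\section{Preliminaries}
From now on, $S$-modules are $\ZZ^n$-graded and their homomorphisms preserve degrees. We write $\Hom(U,M)$ for the space of such homomorphisms. Ext modules and local cohomology modules carry their natural gradings. For graded injective modules and graded local duality, see \cite{GW} or \cite[Chapters 13 and 14]{BS}. Put $T:=K[t_1,\dots,t_n]\subset S$, and $t^F:=\prod_{i\in F}t_i$ for $F\subset\{1,\dots,n\}$.

For a non-empty order ideal $Q\subset P$, put $I_Q:=I_P+(t_z\mid z\notin Q)\subset S$, so that $S/I_Q=A_Q$. The monomials whose variables are indexed by a chain form a $K$-basis of a face ring \cite{St}. Hence $I_Q/I_P$ is spanned by those for which the top of the chain lies outside $Q$, and therefore
\begin{equation}\label{lattice}
I_{Q\cup Q'}=I_Q\cap I_{Q'},\qquad I_{Q\cap Q'}=I_Q+I_{Q'}.
\end{equation}

Fix $x\in P$, and put $\fp_x:=I_{[\hat0,x]}$. This is the kernel of the surjection
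$$\pi_x:S\too S_x:=K[t_i\mid i\in F(x)]$$
that sends $t_z$ to $t^{F(z)}$ if $z\le x$, and to $0$ otherwise. The graded primes containing $\fp_x$ are the $\fp_z$ with $z\le x$. As in \cite{SY1}, put
$$u_z:=t_z-\pi_x(t_z)\in S\qquad\text{for }z\in Z:=P^*\setminus\{y_i\mid i\in F(x)\}.$$
The $t_i$ $(i\in F(x))$ and the $u_z$ $(z\in Z)$ are homogeneous polynomial coordinates of $S$, and the $u_z$ generate $\fp_x$. So $H^k_{\fp_x}(\omega_S)$ and $\Ext^k_S(S_x,\omega_S)$ vanish unless $k=c:=\#Z$. Define
$$L_x:=H^c_{\fp_x}(\omega_S)\qquad\text{and}\qquad\EE_x:=L_x[1/t^{F(x)}].$$
The \v Cech complex on the $u_z$ shows that $\EE_x$ has the $K$-basis
$$\langle\ba,\bb\rangle:=\left[\frac{\prod_{i\in F(x)}t_i^{a_i-1}}{\prod_{z\in Z}u_z^{b_z+1}}\right]\qquad(\ba\in\ZZ^{F(x)}\subset\ZZ^n,\ \bb\in\NN^Z),$$
and that $L_x\subset\EE_x$ is spanned by those with $a_i\ge1$ for all $i\in F(x)$. With $t^\bb:=\prod_z t_z^{b_z}$, the shift in $\omega_S$ gives
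\begin{equation}\label{degree}
\deg\langle\ba,\bb\rangle=\ba-\deg t^\bb.
\end{equation}
Multiplication by $t_i$ $(i\in F(x))$ raises $a_i$ by one. Multiplication by $u_z$ lowers $b_z$ by one, and gives zero if $b_z=0$. Thus $\EE_x$ is the module with this name in \cite{SY1,SY2}, and $\langle\ba,\bb\rangle$ is their monomial $\prod t_i^{a_i}\otimes\prod t_z^{-b_z}$.

We identify $S_x$ with the submodule of $\EE_x$ spanned by the $\langle\ba,\bz\rangle$ with $\ba\ge\bz$. Since the $u_z$ form a regular sequence, the natural map $\Ext^c_S(S_x,\omega_S)\to L_x$ gives
\begin{equation}\label{Ext of simplex}
\Ext^c_S(S_x,\omega_S)\cong(0:_{L_x}\fp_x)=t^{F(x)}S_x.
\end{equation}

\begin{exmp}
Let $\Gamma(P)$ consist of two edges $x,z$ with the same endpoints $y_1,y_2$. Then $\fp_x$ is generated by $u_x=t_x-t_1t_2$ and $u_z=t_z$. The elements $\langle(m,m),(m,0)\rangle$ with $m\ge1$ all lie in $[L_x]_\bz$, whereas $[\Ext^2_S(S_x,\omega_S)]_\bz=0$. So the derivatives in \eqref{key} are needed already for the ideal of one simplex.
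\end{exmp}

By an {\it unshifted injective} we mean a finite direct sum of modules $\EE_x$ with $x\in P$. The name is justified by Lemma~\ref{injectives}~(1).

\begin{dfn}[\cite{SY2}]\label{straight}
Let $\Lf(\EE_x)$ be the $K$-span of the $\langle\ba,\bb\rangle$ of degree $\ge\bz$ with $\bb\ne\bz$, and extend $\Lf$ to unshifted injectives summand by summand. A homomorphism $\psi:E\to E'$ of unshifted injectives is {\it clean} if $\psi(\Lf(E))\subset\Lf(E')$. A {\it straight module} is a module presented as the kernel of a clean map.
\end{dfn}

Part (2) of the next lemma and the injectivity of $\EE_x$ are also proved in \cite[\S2]{SY1}. Part (3) is modeled on the adjointness of the \v Cech hull and truncation \cite{Mi,HM}.

\begin{lem}\label{injectives}
Let $x\in P$.
\begin{enumerate}
\item $\EE_x$ is the graded injective envelope of $S_x$, and $L_x$ has an injective resolution by unshifted injectives.
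\item $\Nf(\EE_x)=S_x$.
\item If $M$ and $M'$ are kernels of homomorphisms between unshifted injectives and $M_{\ge\bz}\cong M'_{\ge\bz}$, then $M\cong M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $S$ is regular, each graded prime $\fp$ contributes exactly one summand to the minimal graded injective resolution of $\omega_S$. It is a shift of the graded injective envelope of $S/\fp$, placed in position $\operatorname{ht}\fp$. The functor $\Gamma_{\fp_x}$ keeps the summands belonging to the $\fp_z$ with $z\le x$, and these form a resolution of $L_x$ starting in position $c$. Inverting $t^{F(x)}$ kills the summands with $z<x$ and does not change the remaining one. So the summand belonging to $\fp_x$ is $L_x[1/t^{F(x)}]=\EE_x$. As this holds for every $x$, the resolution is of the required form. Being an indecomposable injective, $\EE_x$ is the envelope of its submodule $S_x$.

(2) Clearly $S_x=(0:_{\EE_x}\fp_x)_{\ge\bz}$. So we must show that $t_z\alpha=0$ for all homogeneous $\alpha\in\Nf(\EE_x)$ and all $z\not\le x$. If there is some $l\in F(z)\setminus F(x)$, then the $l$-th coordinate of $\deg t_z+\deg\alpha$ is positive, and $t_z\alpha=0$ by \eqref{degree}. If $F(z)\subset F(x)$, then $x$ and $z$ have no common upper bound, because lower intervals are boolean. Hence $t_xt_z\in I_P$ and $t_xt_z\alpha=0$. But $t_x$ acts injectively on $S_x$, and so on its envelope $\EE_x$.

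(3) We claim that the restriction map $\Hom(U,M)\to\Hom(U_{\ge\bz},M_{\ge\bz})$ is bijective for every $U$. Both sides are left exact in $M$, so we may take $M=\EE_x$. The map is onto since $\EE_x$ is injective. A homomorphism in its kernel has an image that meets $S_x$ trivially, so it is zero by (1). The same claim holds for $M'$. Thus $M$ and $M'$ represent isomorphic functors.
\end{proof}

\section{Differential operators and the Mayer--Vietoris sequence}
For $\bb\in\NN^{P^*}$, the divided-power derivative $\partial^{[\bb]}$ is the $K$-linear operator on $S$ given by $\partial^{[\bb]}(t^\bc)=\prod_z\binom{c_z}{b_z}\,t^{\bc-\bb}$. It has degree $-\deg t^\bb$. Let $B$ be the set of those $\bb$ with $b_{y_1}=\dots=b_{y_n}=0$. In any characteristic,
$$D:=\bigoplus_{\bb\in\NN^{P^*}}\partial^{[\bb]}S\qquad\text{and}\qquad D':=\bigoplus_{\bb\in B}\partial^{[\bb]}S$$
are the graded rings of $K$-linear and of $T$-linear differential operators on $S$. In particular, $D$ contains the divided-power derivatives for any system of polynomial coordinates. Differential operators extend to localizations. So \v Cech complexes make $\EE_x$, and $H^k_I(\omega_S)$ for every graded ideal $I$, into graded left $D$-modules (see \cite{L93,L00}).

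For an $S$-module $N$, define the $S$-module
\begin{equation}\label{Phi}
\Phi(N):=[D'\otimes_SN]_{\ge\bz}=\bigoplus_{\bb\in B}[\partial^{[\bb]}\otimes N]_{\ge\bz}.
\end{equation}
The functor $\Phi$ is exact, and the decomposition is natural in $N$. Since $T$ is central in $D'$, the $\bb$-th summand is a $T$-submodule, isomorphic to $[N(\deg t^\bb)]_{\ge\bz}$. If $M$ is a graded $D$-module, an $S$-homomorphism $\iota:N\to M$ induces the $S$-homomorphism
$$\Phi(N)\too M_{\ge\bz},\qquad\delta\otimes\alpha\longmapsto\delta\,\iota(\alpha).$$

\begin{lem}\label{simplex}
Let $x\in P$.
\begin{enumerate}
\item The inclusions $S_x\subset\EE_x$ and $t^{F(x)}S_x\subset L_x$ induce isomorphisms
$$\Phi(S_x)\cong[\EE_x]_{\ge\bz}\qquad\text{and}\qquad\Phi(t^{F(x)}S_x)\cong[L_x]_{\ge\bz}.$$
The first one maps the sum of the summands with $\bb\ne\bz$ onto $\Lf(\EE_x)$.
\item $L_x$ is a simple $D$-module.
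\end{enumerate}
\end{lem}

\begin{proof}
(1) We regard $B$ as a subset of $\NN^Z$. Since $u_z-t_z\in T$, the operators $\partial^{[\bb]}$ with $\bb\in B$ are also the divided-power derivatives in the corresponding $u_z$. The $m$-th divided-power derivative of $u^{-1}$ is $(-1)^mu^{-m-1}$, so
$$\partial^{[\bb]}\langle\ba,\bz\rangle=\pm\langle\ba,\bb\rangle\qquad(\bb\in B).$$
Conversely, if a basis element $\langle\ba,\bb\rangle$ has degree $\ge\bz$, then $\ba\ge\deg t^\bb$ by \eqref{degree}. This forces $\ba\ge\bz$. It also forces $b_{y_l}=0$ for $l\notin F(x)$, that is, $\bb\in B$. Hence both maps send a basis bijectively to a basis.

(2) Let $0\ne\alpha\in L_x$. Choose $\bb$ maximal among those occurring in $\alpha$. Multiplying by $\prod u_z^{b_z}$ gives $[f/\prod u_z]$ with $0\ne f\in K[t_i\mid i\in F(x)]$. Now apply the divided-power derivative, in the coordinates $(t_i,u_z)$, that corresponds to a maximal exponent of $f$. We get a non-zero scalar multiple of $[1/\prod u_z]$, and this element generates $L_x$ over $D$.
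\end{proof}

\begin{prop}\label{MV}
Let $Q\subset P$ be a non-empty order ideal. For each $k$, the modules $N^k_Q:=\Ext^k_S(S/I_Q,\omega_S)$ and $M^k_Q:=H^k_{I_Q}(\omega_S)$ have the following properties.
\begin{enumerate}
\item $N^k_Q=[N^k_Q]_{\ge\bz}$, and $t_l:[N^k_Q]_\ba\to[N^k_Q]_{\ba+\be_l}$ is bijective whenever $a_l>0$.
\item The natural map $N^k_Q\to M^k_Q$ induces an isomorphism $\Phi(N^k_Q)\cong[M^k_Q]_{\ge\bz}$.
\item As a graded $D$-module, $M^k_Q$ has finite length, and each composition factor is isomorphic to some $L_x$. As an $S$-module, it has an injective resolution by unshifted injectives.
\end{enumerate}
\end{prop}

\begin{proof}
The second assertion of (3) follows from the first, by Lemma~\ref{injectives}~(1) and the horseshoe lemma. We prove the rest for all $k$ by induction on $\#Q$.

If $Q=[\hat0,x]$, everything follows from \eqref{Ext of simplex} and Lemma~\ref{simplex}. Otherwise $Q$ has two distinct maximal elements. Deleting one or the other gives smaller order ideals $Q_1,Q_2$ with $Q=Q_1\cup Q_2$. Put $Q_0:=Q_1\cap Q_2$.

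Let $G^\bullet$ be an injective resolution of $\omega_S$ in the category of graded $D$-modules. Its terms are also injective as graded $S$-modules, because $D\otimes_S-$ is exact. For a graded ideal $I$, the Leibniz rule shows that $\Gamma_I(G^\bullet)$ is a subcomplex of $D$-modules. Its cohomology is $H^k_I(\omega_S)$ with the $D$-module structure described above, as the \v Cech double complex of $G^\bullet$ shows. By \eqref{lattice}, we have the usual short exact sequences of complexes
\begin{gather*}
0\too(0:_{G^\bullet}I_{Q_0})\too(0:_{G^\bullet}I_{Q_1})\oplus(0:_{G^\bullet}I_{Q_2})\too(0:_{G^\bullet}I_Q)\too0,\\
0\too\Gamma_{I_{Q_0}}(G^\bullet)\too\Gamma_{I_{Q_1}}(G^\bullet)\oplus\Gamma_{I_{Q_2}}(G^\bullet)\too\Gamma_{I_Q}(G^\bullet)\too0.
\end{gather*}
The first is contained in the second, and the second is $D$-linear. So we get long exact sequences
\begin{gather}
\cdots\too N^k_{Q_0}\too N^k_{Q_1}\oplus N^k_{Q_2}\too N^k_Q\too N^{k+1}_{Q_0}\too\cdots,\label{les N}\\
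\cdots\too M^k_{Q_0}\too M^k_{Q_1}\oplus M^k_{Q_2}\too M^k_Q\too M^{k+1}_{Q_0}\too\cdots,\label{les M}
\end{gather}
where \eqref{les M} is $D$-linear and the natural maps form a morphism from \eqref{les N} to \eqref{les M}.

Assertion (1) follows from the graded pieces of \eqref{les N} and the five lemma. For (2), apply the exact functor $\Phi$ to \eqref{les N}. The result maps to the part of \eqref{les M} in degrees $\ge\bz$, and the squares commute by $D$-linearity. So the five lemma applies again. Finally, (3) follows from \eqref{les M} and the Jordan--H\"older theorem.
\end{proof}

\section{Straightness and the formula for Lyubeznik numbers}

\begin{thm}[{\cite[Theorem 6.4]{SY2}}]\label{thm straight}
For every $k$, the module $M:=H^k_{I_P}(\omega_S)$ is straight, and the natural map identifies $N:=\Ext^k_S(A_P,\omega_S)$ with $\Nf(M)$.
\end{thm}

\begin{proof}
By Proposition~\ref{MV}~(3), there is an exact sequence $0\to M\to E^0\to E^1$ with unshifted injectives $E^0,E^1$. Put $J^s:=\Nf(E^s)$. Since $\Nf$ is left exact, we get an exact sequence
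\begin{equation}\label{presentation}
0\too\Nf(M)\too J^0\overset{g}{\too}J^1.
\end{equation}
By Lemmas~\ref{injectives}~(2) and~\ref{simplex}~(1), we may identify $\Phi(J^s)$ with $[E^s]_{\ge\bz}$. In the decomposition \eqref{Phi}, the summand $1\otimes J^s$ is then $\Nf(\Phi(J^s))$, and the other summands add up to $\Lf(E^s)$.

By Proposition~\ref{MV}~(1) and (2), $N=1\otimes N$ is a submodule of $\Phi(N)\cong M_{\ge\bz}$. It is killed by $I_P$, so it embeds in $\Nf(M)$ and hence in $J^0$. Therefore $\Phi(N)$ embeds in $\Phi(J^0)$, summand by summand, and
$$\Nf(\Phi(N))=\Phi(N)\cap(1\otimes J^0)=1\otimes N.$$
This says that $\Nf(M)=N$.

Since $E^1$ is injective, $\Phi(g):[E^0]_{\ge\bz}\to[E^1]_{\ge\bz}$ extends to a homomorphism $\psi:E^0\to E^1$. It is clean, because $\Phi(g)$ respects the decomposition \eqref{Phi}. Applying $\Phi$ to \eqref{presentation} gives $[\Ker\psi]_{\ge\bz}\cong\Phi(N)\cong M_{\ge\bz}$. Hence $M\cong\Ker\psi$ by Lemma~\ref{injectives}~(3).
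\end{proof}

For a graded $T$-module $U$, let $\Ch^\bullet(U)$ be the \v Cech complex on $t_1,\dots,t_n$. Its graded pieces are
\begin{equation}\label{Cech}
\Ch^i(U)_\ba=\bigoplus_{\#F=i}U[1/t^F]_\ba=\bigoplus_{\#F=i}\varinjlim_m U_{\ba+m\deg t^F}.
\end{equation}
In $A_P$ we have $t^F=\sum_{F(x)=F}t_x$, and distinct terms of this sum have product zero. So $t_x^2=t^{F(x)}t_x$ in $A_P$, and the radical of $I_P+(t_1,\dots,t_n)$ is $\fm$. Hence $H^i(\Ch^\bullet(U))=H^i_\fm(U)$ for every $I_P$-torsion $S$-module $U$.

\begin{thm}[{\cite[Theorem 6.8]{SY2}}]\label{thm formula}
For all $i$ and $j$, with $N:=\Ext^{p-j}_S(A_P,\omega_S)$, we have
$$\lambda_{i,j}(A_P)=\dim_K[H^i_\fm(N)]_\bz=\dim_K[\Ext_S^{p-i}(N,\omega_S)]_\bz.$$
\end{thm}

\begin{proof}
The second equality is graded local duality. For the first, put $M:=H^{p-j}_{I_P}(\omega_S)$. For each $x\in P$ we have $(0:_{\EE_x}\fm)=[\Gamma_\fm(\EE_x)]_\bz$: both sides are zero if $x\ne\hat0$, and both are $K\langle\bz,\bz\rangle$ if $x=\hat0$. So the resolution of Proposition~\ref{MV}~(3) gives
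$$\Ext^i_S(S/\fm,M)\cong[H^i_\fm(M)]_\bz.$$
The left side has dimension $\lambda_{i,j}(A_P)$. By \eqref{Cech}, we have $\Ch^\bullet(U)_\bz=\Ch^\bullet(U_{\ge\bz})_\bz$ for every graded $T$-module $U$. Hence Proposition~\ref{MV}~(2) and \eqref{Phi} give
$$[H^i_\fm(M)]_\bz\cong\bigoplus_{\bb\in B}[H^i_\fm(N)]_{\deg t^\bb}.$$

It remains to see that the terms with $\bb\ne\bz$ vanish. For such $\bb$, the vector $\ba=\deg t^\bb$ has a coordinate $a_l>0$. By Proposition~\ref{MV}~(1) and \eqref{Cech}, multiplication by $t_l^m$ is an isomorphism $\Ch^\bullet(N)_\ba\to\Ch^\bullet(N)_{\ba+m\be_l}$ for all $m\ge0$. But every element of $H^i_\fm(N)$ is killed by a power of $t_l$. So $[H^i_\fm(N)]_\ba=0$.
\end{proof}

\section{Topological invariance via the open cone}
Put $X:=|\Gamma(P)|$, and let $Y:=(X\times[0,1))/(X\times\{0\})$ be the open cone over $X$. It is the disjoint union of cells $e(x)\cong\RR^{\rank x}$ for $x\in P$, where $e(\hat0)$ is the apex. Let $\cH_j$ be the $j$-th local homology sheaf of $Y$ over $K$, that is, the $(-j)$-th cohomology sheaf of the Verdier dualizing complex of $Y$. If $x$ covers $x'$ and $F(x)\setminus F(x')=\{i\}$, put $\epsilon(x,x'):=(-1)^{\#\{l\in F(x)\,\mid\,l<i\}}$. These are the incidence numbers of the cells of $Y$ when the apex is taken as the last vertex.

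A {\it representation} $V$ of $P$ consists of finite-dimensional vector spaces $V_x$ and compatible maps $V_{x'}\to V_x$ for $x'\le x$. Equivalently, it is a sheaf on $P$, where the open sets are the upward closed ones. Pulling back along the map $Y\to P$ that sends $e(x)$ to $x$ gives an exact functor $V\mapsto V^\dagger$. Let $C^\bullet(V)$ be the complex with $C^i(V)=\bigoplus_{\rank x=i}V_x$, whose differential consists of the structure maps multiplied by the signs $\epsilon$.

Let $K_{\le z}$ be the representation that is constantly $K$ on $[\hat0,z]$ and zero elsewhere. Then $K_{\le z}^\dagger$ is the constant sheaf on the closure of $e(z)$. Define chain complexes $J_\bullet$ and $W_\bullet$ by
$$J_r:=\bigoplus_{\rank z=r}S_z\qquad\text{and}\qquad W_r:=\bigoplus_{\rank z=r}K_{\le z}.$$
In both, the component of the differential from $z$ to an element $z'$ covered by $z$ is $\epsilon(z,z')$ times the natural surjection. We use three known facts.

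\begin{itemize}
\item[(A)] {\it $H_j(J_\bullet)\cong\Ext_S^{p-j}(A_P,\omega_S)$ as graded modules.} Indeed, $J_\bullet$ is quasi-isomorphic to the normalized graded dualizing complex of $A_P$. This is \cite[Theorem~1.1]{Y11}, which is proved in the $\ZZ^n$-graded form in \S2 there.

\item[(B)] {\it $H_j(W_\bullet)^\dagger\cong\cH_j$.} Indeed, the Verdier dualizing complex of a finite regular cell complex is represented by the complex whose term of degree $-r$ is the sum of the constant sheaves on the closed $r$-cells, with differential given by the incidence numbers (\cite{Sh}; \cite[Theorem~3.2]{Y05} for the constant sheaf). Apply this to the closed cone over $\Gamma(P)$, and restrict to its open subset $Y$.

\item[(C)] {\it $H^i(C^\bullet(V))\cong H^i_c(Y,V^\dagger)$ for every representation $V$} (see \cite{Sh,Cu}). To recall the reason, $H^k_c(e(x),V^\dagger)$ is $V_x$ for $k=\rank x$ and zero otherwise. So the skeleta of $Y$ give a complex with terms $C^i(V)$, natural in $V$, that computes $H^*_c(Y,V^\dagger)$. Its differential is the stated one for $V=K_{\le z}$, and hence for every $V$, since $V$ embeds in a sum of these.
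\end{itemize}

\begin{thm}[{cf.\ \cite[Theorem 7.3]{SY2}}]\label{thm top}
For all $i$ and $j$,
$$\lambda_{i,j}(A_P)=\dim_KH^i_c(Y,\cH_j).$$
Moreover, the space $X$ and $\chara(K)$ determine these numbers.
\end{thm}

\begin{proof}
The space $S_z[1/t^F]_\bz$ is $K$ if $F\subset F(z)$, and zero otherwise. In the first case there is exactly one $x\le z$ with $F(x)=F$. Hence $\Ch^\bullet(S_z)_\bz=C^\bullet(K_{\le z})$, compatibly with the natural surjections. So the double complexes $\Ch^\bullet(J_\bullet)_\bz$ and $C^\bullet(W_\bullet)$ coincide. The functors $\Ch^i(-)_\bz$ and $C^i(-)$ are exact, so taking homology in the lower index gives
$$\Ch^\bullet(H_j(J_\bullet))_\bz\cong C^\bullet(H_j(W_\bullet)).$$
The $i$-th cohomology of the left side has dimension $\lambda_{i,j}(A_P)$, by (A) and Theorem~\ref{thm formula}. That of the right side is $H^i_c(Y,\cH_j)$, by (B) and (C). This proves the formula, and shows that $\lambda_{i,j}(A_P)$ is determined by $X$ and $K$. Finally, $C^\bullet(H_j(W_\bullet))$ is obtained by extension of scalars from the same complex over the prime field. So only the characteristic of $K$ matters.
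\end{proof}

\begin{rem}
Cohomology with coefficients in local homology sheaves goes back to Zeeman \cite{Z}. The proofs of topological invariance in \cite{AY,SY2} use these sheaves on $X$ rather than on $Y$, and treat $j=0,1$ separately. When $\Gamma(P)$ is a simplicial complex, $C^\bullet(H_j(W_\bullet))$ is the costar complex of He, Suwayyid and Wei \cite{HSW}, an Alexander dual form of the complex of \`Alvarez Montaner and Vahidi \cite{AV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGZ} J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela Armengou, Local cohomology, arrangements of subspaces and monomial ideals, Adv. Math. {\bf 174} (2003), 35--56.

\bibitem{AV} J. \`Alvarez Montaner and A. Vahidi, Lyubeznik numbers of monomial ideals, Trans. Amer. Math. Soc. {\bf 366} (2014), 1829--1855.

\bibitem{AY} J. \`Alvarez Montaner and K. Yanagawa, Lyubeznik numbers of local rings and linear strands of graded ideals, Nagoya Math. J. {\bf 231} (2018), 23--54.

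\bibitem{BS} M. P. Brodmann and R. Y. Sharp, {\it Local cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Cu} J. Curry, Dualities between cellular sheaves and cosheaves, J. Pure Appl. Algebra {\bf 222} (2018), 966--993.

\bibitem{GW} S. Goto and K. Watanabe, On graded rings, II ($\ZZ^n$-graded rings), Tokyo J. Math. {\bf 1} (1978), 237--261.

\bibitem{HSW} K. He, F. Suwayyid and G.-W. Wei, Persistent Bass numbers and persistent Lyubeznik numbers of Stanley--Reisner rings, preprint, arXiv:2611.26813.

\bibitem{HM} D. Helm and E. Miller, Bass numbers of semigroup-graded local cohomology, Pacific J. Math. {\bf 209} (2003), 41--66.

\bibitem{L93} G. Lyubeznik, Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra), Invent. Math. {\bf 113} (1993), 41--55.

\bibitem{L00} G. Lyubeznik, Finiteness properties of local cohomology modules: a characteristic-free approach, J. Pure Appl. Algebra {\bf 151} (2000), 43--50.

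\bibitem{MZ} L. Ma and W. Zhang, Eulerian graded $D$-modules, Math. Res. Lett. {\bf 21} (2014), 149--167.

\bibitem{Mi} E. Miller, The Alexander duality functors and local duality with monomial support, J. Algebra {\bf 231} (2000), 180--234.

\bibitem{Mu} M. Musta\c{t}\u{a}, Local cohomology at monomial ideals, J. Symbolic Comput. {\bf 29} (2000), 709--720.

\bibitem{Sh} A. Shepard, {\it A cellular description of the derived category of a stratified space}, Ph.D. thesis, Brown University, 1985.

\bibitem{SY1} K. Shibata and K. Yanagawa, Toward the theory on local cohomologies at the ideals given by simplicial posets, preprint, arXiv:2603.29714.

\bibitem{SY2} K. Shibata and K. Yanagawa, Lyubeznik numbers of the face rings of simplicial posets, preprint, arXiv:2610.38478.

\bibitem{St} R. P. Stanley, $f$-vectors and $h$-vectors of simplicial posets, J. Pure Appl. Algebra {\bf 71} (1991), 319--331.

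\bibitem{T} N. Terai, Local cohomology modules with respect to monomial ideals, preprint, 1999.

\bibitem{Y01} K. Yanagawa, Bass numbers of local cohomology modules with supports in monomial ideals, Math. Proc. Cambridge Philos. Soc. {\bf 131} (2001), 45--60.

\bibitem{Y05} K. Yanagawa, Dualizing complex of the incidence algebra of a finite regular cell complex, Illinois J. Math. {\bf 49} (2005), 1221--1243.

\bibitem{Y11} K. Yanagawa, Dualizing complex of the face ring of a simplicial poset, J. Pure Appl. Algebra {\bf 215} (2011), 2231--2241.

\bibitem{Z} E. C. Zeeman, Dihomology III. A generalization of the Poincar\'e duality for manifolds, Proc. London Math. Soc. (3) {\bf 13} (1963), 155--183.

\end{thebibliography}

\end{document}
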